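\documentclass[12pt,a4paper]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\repname}{}
\newtheorem*{repinner}{\repname}
\newenvironment{reptheorem}[1]{\renewcommand{\repname}{Theorem~\ref*{#1}}\begin{repinner}}{\end{repinner}}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\perf}{pm}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Regularity of the matching measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the matching measure of an infinite connected vertex-transitive graph gives mass at most $\sqrt{|I|}$ to each interval $I$. The exponent $1/2$ is optimal, and it improves to $d/(d+1)$ if balls grow at least polynomially with degree~$d$. For graphs of exponential growth, including all non-amenable ones, the measure is absolutely continuous with bounded density. These results strengthen the theorem of Bencs and M\'esz\'aros that the measure has no atoms. They follow from a Harnack inequality for the resolvent of the path tree. For finite connected vertex-transitive graphs, the same inequality bounds the gaps between the roots of the matching polynomial from below, and it extends Csikv\'ari's theorem on the convergence of the perfect matching entropy to non-bipartite graphs.
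\end{abstract}

\maketitle

\section{Introduction}

We begin with the definition of the \emph{matching measure}. All graphs in this paper are simple and countable, and their degrees are bounded by a finite constant $D$. Let $(G,o)$ be a \emph{rooted graph}, that is, a connected graph with a marked vertex. We write $\mathcal P(o)=\mathcal P_G(o)$ for the set of finite self-avoiding paths starting from $o$. Joining each path to its one-step extensions turns $\mathcal P(o)$ into the \emph{path tree} $T(G,o)$. Its adjacency operator $A$ is bounded and self-adjoint on $\ell^2(\mathcal P(o))$. Let $\chi_P$ be the basis vector belonging to a path $P$, and let $\chi_o$ be the one belonging to the path of length zero. The matching measure $\nu_{G,o}$ is the spectral measure of $A$ at $\chi_o$. Equivalently, it is the probability measure whose \emph{Stieltjes transform} on the open upper half-plane $H$ is
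\[
s_{G,o}(z)=\int\frac{d\nu_{G,o}(x)}{z-x}=\langle (z-A)^{-1}\chi_o,\chi_o\rangle .
\]

This notion goes back to Ab\'ert, Csikv\'ari, Frenkel and Kun~\cite{acfk}. Ab\'ert, Csikv\'ari and Hubai~\cite{ach} showed that $\nu_{G,o}$ has no atoms when $G$ is an infinite local limit of finite connected vertex-transitive graphs. Bencs and M\'esz\'aros~\cite[Theorem~1.1]{bm} proved the same for every infinite connected vertex-transitive graph. Their argument concerns one point of the spectrum at a time. It gives no modulus of continuity, and it does not exclude a singular continuous part. Our first result is a modulus of continuity that depends on nothing, not even on the degree. We denote the length of an interval $I$ by $|I|$.

\begin{theorem}\label{thm:holder}
If $(G,o)$ is an infinite vertex-transitive rooted graph, then every bounded interval $I\subset\mathbb R$ satisfies
\[
\nu_{G,o}(I)\le\sqrt{|I|}.
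\]
\end{theorem}

The theorem of Bencs and M\'esz\'aros is the case $|I|=0$. The bi-infinite path shows that the exponent $1/2$ cannot be increased.

Faster volume growth forces more regularity. Let $B(r)$ be the set of vertices within distance $r$ of $o$. For a vertex-transitive graph, the \emph{growth rate}
\[
\gr(G)=\lim_{r\to\infty}|B(r)|^{1/r}
\]
exists by submultiplicativity, and $G$ has \emph{exponential growth} if $\gr(G)>1$.

\begin{theorem}\label{thm:ac}
If $(G,o)$ is a vertex-transitive rooted graph of exponential growth, then
\[
|s_{G,o}(z)|\le\frac{\sqrt{\gr(G)}}{\gr(G)-1}\qquad\text{for all }z\in H.
\]
Consequently, $\nu_{G,o}$ is absolutely continuous, with density at most $\frac1\pi\frac{\sqrt{\gr(G)}}{\gr(G)-1}$.
\end{theorem}

The bound on $|s_{G,o}|$ is the exact supremum for every regular tree of degree at least~$3$. Theorem~\ref{thm:ac} covers all non-amenable vertex-transitive graphs, whether or not they are unimodular. It also covers many amenable ones. For example, Grigorchuk and \.Zuk~\cite{gz} found a Cayley graph of the lamplighter group whose ordinary spectral measure is purely atomic. The matching measure of this graph has a bounded density.

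For slower growth, we have the following estimate.

\begin{theorem}\label{thm:growth}
Let $(G,o)$ be a vertex-transitive rooted graph. For every bounded interval $I$ and every real $r>0$,
\[
\nu_{G,o}(I)\le\max\left\{r|I|,\ \frac{6}{|B(r)|}\right\}.
\]
In particular, if $c,d>0$ and $|B(r)|\ge cr^d$ for all $r>0$, then
\[
\nu_{G,o}(I)\le\max\{1,6/c\}\cdot|I|^{d/(d+1)}.
\]
\end{theorem}

Thus superpolynomial growth gives H\"older continuity with every exponent below~$1$, and for $\mathbb Z^d$ we get the exponent $d/(d+1)$. Ab\'ert, Csikv\'ari and Hubai~\cite{ach} expect the matching measure of $\mathbb Z^d$ to be absolutely continuous. We do not prove this.

The closest earlier quantitative result that we know of is due to Csikv\'ari~\cite{csikvari}. For finite vertex-transitive \emph{bipartite} graphs, he proved that the mass of $[-\varepsilon,\varepsilon]$ is $O(\varepsilon)$. For such graphs and intervals this is stronger than the bounds given here, but the proof rests on a parity argument that is specific to bipartite graphs and to the point~$0$. For ordinary spectral measures, Bordenave~\cite{bordenave} recently obtained a logarithmic modulus of continuity on a class of graphs that includes suitable Cayley graphs of indicable groups.

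All three theorems are consequences of one inequality. Let $\mathcal P(o,u)$ be the set of paths from $o$ to $u$, and for $z\in H$ put
\[
W_z(u)=\sum_{P\in\mathcal P(o,u)}\left|\langle(z-A)^{-1}\chi_o,\chi_P\rangle\right|^2 .
\]

\begin{theorem}[Harnack inequality]\label{thm:harnack}
Let $(G,o)$ be a rooted graph and let $z\in H$. Suppose that $u$ and $v$ are adjacent vertices with $s_{G,u}(z)=s_{G,v}(z)=s$. Then
\[
|s|\cdot|W_z(u)-W_z(v)|\le\sqrt{W_z(u)W_z(v)}.
\]
\end{theorem}

In a vertex-transitive graph the hypothesis holds on every edge. If $|s|$ is large, then $W_z$ can therefore decay only slowly, and this has to be reconciled with the fact that $W_z$ is summable. Playing a lower bound on a two-point function against its summability is also the way exponential growth is used in Hutchcroft's work on critical percolation~\cite{hutchcroft}. Sums of squares over paths originate in the Christoffel--Darboux formulas of Heilmann and Lieb~\cite{hl}. They are central in \cite{csikvari} and \cite{bm}, and we take from \cite{bm} the method of studying vertex deletion through the resolvent of the path tree. The new ingredient is an exact identity, Lemma~\ref{lem:edge}, which compares the deletions of the two ends of an edge.

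We now turn to finite graphs. If $G$ has $n$ vertices and $p(k,G)$ matchings of size $k$, then its \emph{matching polynomial} is
\[
\mu(G,z)=\sum_{k\ge0}(-1)^kp(k,G)z^{n-2k}.
\]
Its roots are real~\cite{hl}. For a connected vertex-transitive $G$, the measure $\nu_{G,o}$ is uniform on these roots, and Ku and Chen~\cite{kuchen} proved that the roots are simple. We show that they are well separated.

\begin{theorem}\label{thm:finite}
Let $G$ be a connected vertex-transitive graph on $n<\infty$ vertices. If a bounded interval $I$ contains $k\ge2$ roots of $\mu(G,z)$, counted with multiplicity, then
\[
\frac kn\le\min\left\{\sqrt{3|I|},\ 3\diam(G)\,|I|\right\}.
\]
In particular, any two roots differ by at least $\frac{2}{3n\diam(G)}$.
\end{theorem}

For cycles, the last bound is sharp up to an absolute constant.

Let $\perf(G)$ be the number of perfect matchings of $G$. The \emph{perfect matching entropy} $\log\perf(G)/|V(G)|$ need not converge along a locally convergent sequence, even when the graphs are regular and bipartite~\cite{acfk}. Csikv\'ari~\cite{csikvari} proved that it does converge for vertex-transitive bipartite graphs. With Theorem~\ref{thm:finite} we can drop bipartiteness. For vertex-transitive graphs $G_n$, \emph{local convergence} to $(G,o)$ means that for each $r$, the rooted $r$-balls of $G_n$ are eventually isomorphic to the $r$-ball of $(G,o)$.

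\begin{theorem}\label{thm:entropy}
Let $G_n$ be finite connected vertex-transitive graphs of even order that converge locally to $(G,o)$. Then $\log|x|$ is $\nu_{G,o}$-integrable, and
\[
\lim_{n\to\infty}\frac{\log\perf(G_n)}{|V(G_n)|}=\int\log|x|\,d\nu_{G,o}(x).
\]
\end{theorem}

Section~\ref{sec:pre} collects the facts we need about resolvents and matching polynomials. The Harnack inequality is proved in Section~\ref{sec:harnack}. From it we deduce Theorems~\ref{thm:holder}, \ref{thm:ac} and~\ref{thm:growth} in Section~\ref{sec:transitive}, and Theorems~\ref{thm:finite} and~\ref{thm:entropy} in Section~\ref{sec:finite}. Section~\ref{sec:open} contains the examples showing sharpness, together with some questions.

\section{Preliminaries}\label{sec:pre}

\subsection{Resolvents and Stieltjes transforms}

Inner products are linear in the first variable. If $G$ is disconnected, then $\nu_{G,u}$ and $s_{G,u}$ refer to the component of $u$. We write $z=\theta+it$ with $t>0$. For any probability measure $\nu$ on $\mathbb R$ with Stieltjes transform $s$,
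\begin{equation}\label{eq:poisson}
-\im s(\theta+it)=\int\frac{t}{(\theta-x)^2+t^2}\,d\nu(x)>0.
\end{equation}
In particular, $s$ has no zeros in $H$. The next two lemmas are standard.

\begin{lemma}\label{lem:stieltjes}
Let $\nu$ and $s$ be as above.
\begin{enumerate}[(a)]
\item If $I$ is a bounded interval with midpoint $\theta$, then for every $t>0$,
\[
|s(\theta+it)|\ge\frac{t}{t^2+|I|^2/4}\,\nu(I).
\]
\item If $|s|\le M$ on $H$, then $\nu$ is absolutely continuous with density at most $M/\pi$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), restrict the integral in \eqref{eq:poisson} to $I$. For (b), note that $-\frac1\pi\im s(\cdot+it)$ is the density of the convolution of $\nu$ with the Cauchy distribution of scale $t$. These convolutions converge weakly to $\nu$ as $t\to0$. Hence $\nu(I)\le M|I|/\pi$ for every open interval $I$.
\end{proof}

\begin{lemma}\label{lem:norm}
If $A$ is bounded and self-adjoint and $z=\theta+it\in H$, then every vector $f$ satisfies
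\[
t\|f\|^2=\im\langle(z-A)f,f\rangle .
\]
\end{lemma}
\begin{proof}
The number $\langle(\theta-A)f,f\rangle$ is real.
\end{proof}

We also need the continuity of the matching measure, see \cite{acfk,ach}.

\begin{lemma}\label{lem:local}
Suppose that for each $r$, the rooted $r$-ball of $(G_n,o_n)$ is isomorphic to that of $(G,o)$ for all large $n$. Then $\nu_{G_n,o_n}\to\nu_{G,o}$ weakly, and so $s_{G_n,o_n}(z)\to s_{G,o}(z)$ for every $z\in H$.
\end{lemma}
\begin{proof}
All the measures are supported in $[-D,D]$. The $r$-th moment counts the closed walks of length $r$ at the root of the path tree, so it is determined by the $r$-ball.
\end{proof}

\subsection{The resolvent of the path tree}

The entry of $(z-A)^{-1}\chi_o$ at a path $P$ depends only on the vertex set $V(P)$. For finite graphs this comes from Godsil's work on path trees~\cite{godsil}, and the infinite version is in \cite[Section~2]{bm}. We include the short proof.

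\begin{lemma}\label{lem:sets}
Let $z\in H$. To every graph $G$ and every finite set $K\subseteq V(G)$ one can assign a non-zero number $s_{G,K}(z)$, such that $s_{G,\emptyset}(z)=1$, $s_{G,\{u\}}(z)=s_{G,u}(z)$, and the following hold.
\begin{enumerate}[(a)]
\item If $K$ and $L$ are disjoint, then $s_{G,K\cup L}(z)=s_{G,K}(z)\,s_{G-K,L}(z)$.
\item If $A$ is the adjacency operator of $T(G,o)$ and $P\in\mathcal P_G(o)$, then
\[
\langle(z-A)^{-1}\chi_o,\chi_P\rangle=s_{G,V(P)}(z).
\]
\end{enumerate}
If $G$ is finite, then $s_{G,K}(z)=\mu(G-K,z)/\mu(G,z)$.
\end{lemma}
\begin{proof}
For finite $G$, take the last formula as the definition. It gives a non-zero number because matching polynomials are real-rooted~\cite{hl}, and (a) is immediate. Let $x\in K$. Sorting the matchings of $G-(K\setminus\{x\})$ by the edge that covers $x$, if there is one, gives
\[
s_{G,K\setminus\{x\}}(z)=z\,s_{G,K}(z)-\sum_{y\sim x,\ y\notin K}s_{G,K\cup\{y\}}(z).
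\]
Choose $K=V(P)$ and let $x$ be the last vertex of $P$. The identity then says that the vector $g(P)=s_{G,V(P)}(z)$ solves $(z-A)g=\chi_o$. This proves (b), and in particular $s_{G,\{o\}}(z)=s_{G,o}(z)$.

For infinite $G$, take an increasing sequence of finite induced subgraphs $G_n$ whose union is $G$. If $K=\{x_1,\dots,x_m\}$, then the finite case and Lemma~\ref{lem:local} give
\[
s_{G_n,K}(z)=\prod_{j=1}^m s_{G_n-\{x_1,\dots,x_{j-1}\},x_j}(z)\longrightarrow\prod_{j=1}^m s_{G-\{x_1,\dots,x_{j-1}\},x_j}(z)\ne0 .
\]
Let $s_{G,K}(z)$ be this limit. The left side shows that it does not depend on the ordering of $K$, and the right side shows that it does not depend on the sequence $G_n$. Part (a) passes to the limit. The vectors $g_n(P)=s_{G_n,V(P)}(z)$, extended by zero to $\mathcal P_G(o)$, have norm at most $1/t$ and converge pointwise to $g(P)=s_{G,V(P)}(z)$. So $g\in\ell^2(\mathcal P_G(o))$ by Fatou's lemma. Each coordinate of the equation $(z-A)g=\chi_o$ has finitely many terms and is satisfied by $g_n$ for all large $n$. Hence $g$ satisfies it too, which is (b).
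\end{proof}

\section{Deleting the two ends of an edge}\label{sec:harnack}

Throughout this section, $(G,o)$ is an arbitrary rooted graph and $z=\theta+it\in H$ is fixed. We drop $z$ from the notation, and write $s_K=s_{G,K}$ and $s_u=s_{G,u}$. All vectors lie in $\ell^2(\mathcal P(o))$. Let
\[
g=(z-A)^{-1}\chi_o,\qquad\text{so that}\qquad g(P)=s_{V(P)} .
\]
Let $E_u$ be the orthogonal projection onto the coordinates in $\mathcal P(o,u)$. Then $W(u)=\|E_ug\|^2$. This is positive, since $G$ is connected and $g$ vanishes nowhere.

\subsection{Deleting one vertex}

For a vertex $u$ of $G$, define
\[
g_u(P)=\begin{cases}s_{V(P)\cup\{u\}}&\text{if }u\notin V(P),\\ 0&\text{if }u\in V(P),\end{cases}
\qquad\text{and}\qquad h_u=s_u\,g-g_u .
\]
As the next proof shows, $h_u/s_u$ is the change in the vector $g$ caused by deleting $u$.

\begin{lemma}\label{lem:source}
The vectors $g_u$ and $h_u$ belong to $\ell^2(\mathcal P(o))$, and
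\[
(z-A)h_u=E_ug .
\]
\end{lemma}
\begin{proof}
If $u=o$, then $g_u=0$ and both sides equal $s_o\chi_o$. Suppose that $u\neq o$. The paths avoiding $u$ induce the subtree $T(G-u,o)$ of $T(G,o)$. Let $A'$ be its adjacency operator. On this subtree, Lemma~\ref{lem:sets} gives
\[
g_u(P)=s_u\,s_{G-u,V(P)}=s_u\,\langle(z-A')^{-1}\chi_o,\chi_P\rangle ,
\]
while $g_u$ vanishes elsewhere. So $g_u$ and $h_u$ are square-summable. We evaluate $(z-A)g_u$ at a path $P$, distinguishing three cases.
\begin{itemize}
\item If $P$ avoids $u$, then the value is $((z-A')g_u)(P)=s_u\chi_o(P)$.
\item If $P$ ends at $u$, then $g_u$ vanishes at $P$ and at its children. At the parent of $P$ it equals $s_{V(P)}$. So the value is $-g(P)$.
\item If $u$ is an inner vertex of $P$, then $g_u$ vanishes at $P$ and at all its neighbors. So the value is $0$.
\end{itemize}
Therefore $(z-A)g_u=s_u\chi_o-E_ug$. Subtract this from $(z-A)s_ug=s_u\chi_o$.
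\end{proof}

\begin{cor}\label{cor:norm}
For every vertex $u$, we have $t\|h_u\|^2=(-\im s_u)\,W(u)$.
\end{cor}
\begin{proof}
On $\mathcal P(o,u)$ we have $h_u=s_ug$. By Lemmas~\ref{lem:norm} and~\ref{lem:source},
\[
t\|h_u\|^2=\im\langle E_ug,h_u\rangle=\im(\overline{s_u})\,\|E_ug\|^2 .\qedhere
\]
\end{proof}

\subsection{An identity for an edge}

For an edge $e$ of $G$, let $f_e$ be the vector that agrees with $g$ on the paths traversing $e$, in either direction, and vanishes on all other paths.

\begin{lemma}\label{lem:edge}
If $e=uv$ is an edge and $s_u=s_v$, then
\[
\|h_u-h_v\|=\|f_e\| .
\]
\end{lemma}
\begin{proof}
Let $\mathcal Q\subseteq\mathcal P(o)$ be the set of paths whose last edge is $e$. For $Q\in\mathcal Q$, let $Q^-$ be its parent, that is, $Q$ without its last vertex. The map $Q\mapsto Q^-$ is a bijection from $\mathcal Q$ onto the set of paths that end at one of $u,v$ and avoid the other. In particular, the sum
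\[
J=\sum_{Q\in\mathcal Q}g(Q^-)\overline{g(Q)}
\]
converges absolutely by the Cauchy--Schwarz inequality. We show that $t\|f_e\|^2$ and $t\|h_u-h_v\|^2$ are both equal to $\im J$.

Let $P$ be a path that traverses $e$. It is not the root of the path tree, so $((z-A)g)(P)=0$. All children of $P$ traverse $e$, and so does its parent, unless $P\in\mathcal Q$. Hence $((z-A)f_e)(P)$ equals $g(P^-)$ if $P\in\mathcal Q$, and it equals $0$ otherwise. Since $f_e$ is supported on such paths $P$, Lemma~\ref{lem:norm} gives
\[
t\|f_e\|^2=\im\langle(z-A)f_e,f_e\rangle=\im J .
\]

Next, $s_u=s_v$ implies $h_u-h_v=g_v-g_u$. Using Lemma~\ref{lem:source} and the relations $E_ug_u=E_vg_v=0$, we get
\begin{align*}
\langle(z-A)(h_u-h_v),h_u-h_v\rangle&=\langle E_ug-E_vg,\ g_v-g_u\rangle\\
&=\langle E_ug,g_v\rangle+\langle E_vg,g_u\rangle .
\end{align*}
Only the paths that end at $u$ and avoid $v$ contribute to $\langle E_ug,g_v\rangle$. These are exactly the paths $Q^-$ with $Q\in\mathcal Q$ ending at $v$, and for them $g_v(Q^-)=s_{V(Q)}=g(Q)$. So $\langle E_ug,g_v\rangle$ is the part of $J$ in which $Q$ ends at $v$. In the same way, $\langle E_vg,g_u\rangle$ is the part in which $Q$ ends at $u$. By Lemma~\ref{lem:norm}, we conclude that $t\|h_u-h_v\|^2=\im J$.
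\end{proof}

\subsection{The proof of Theorem~\ref{thm:harnack}}

\begin{reptheorem}{thm:harnack}
Let $(G,o)$ be a rooted graph and let $z\in H$. Suppose that $u$ and $v$ are adjacent vertices with $s_{G,u}(z)=s_{G,v}(z)=s$. Then
\[
|s|\cdot|W_z(u)-W_z(v)|\le\sqrt{W_z(u)W_z(v)}.
\]
\end{reptheorem}
\begin{proof}
A path traversing $e=uv$ contains both $u$ and $v$, so $h_u=h_v=sg$ on all such paths. Put
\[
a=\|h_u-sf_e\|,\qquad b=\|h_v-sf_e\|,\qquad c=|s|\,\|f_e\| .
\]
The vectors $h_u-sf_e$ and $h_v-sf_e$ vanish on the support of $f_e$. Thus
\[
\|h_u\|^2=a^2+c^2\qquad\text{and}\qquad\|h_v\|^2=b^2+c^2 .
\]
By the triangle inequality and Lemma~\ref{lem:edge},
\[
|s|\,|a-b|\le|s|\,\|h_u-h_v\|=c .
\]
Multiply by $a+b$ and apply the Cauchy--Schwarz inequality in $\mathbb R^2$:
\[
|s|\cdot\left|\|h_u\|^2-\|h_v\|^2\right|\le ac+cb\le\sqrt{a^2+c^2}\,\sqrt{c^2+b^2}=\|h_u\|\,\|h_v\| .
\]
By Corollary~\ref{cor:norm}, the numbers $\|h_u\|^2$ and $\|h_v\|^2$ are obtained from $W(u)$ and $W(v)$ by multiplying with the same positive factor $(-\im s)/t$. Dividing by this factor proves the theorem.
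\end{proof}

\section{Vertex-transitive graphs -- H\"older continuity and bounded density}\label{sec:transitive}

\subsection{Summing the Harnack inequality}

The following lemma holds for finite and infinite graphs alike.

\begin{lemma}\label{lem:sum}
Let $(G,o)$ be a vertex-transitive rooted graph, let $z=\theta+it\in H$, and let $s=s_{G,o}(z)$. Define $\lambda>1$ by
\[
\lambda^{1/2}-\lambda^{-1/2}=\frac1{|s|}.
\]
Then
\[
\sum_{v\in V(G)}\exp\left(-\frac{\dist(o,v)}{|s|}\right)\le\sum_{v\in V(G)}\lambda^{-\dist(o,v)}\le\frac{1}{t|s|}.
\]
\end{lemma}
\begin{proof}
The first inequality holds because $\log\lambda\le2\sinh(\frac12\log\lambda)=1/|s|$.

By vertex-transitivity, Theorem~\ref{thm:harnack} applies to every edge $uv$. It shows that the ratio $x=W_z(u)/W_z(v)$ satisfies $x^{1/2}-x^{-1/2}\le1/|s|$, which means that $x\le\lambda$. The only path from $o$ to $o$ has length zero, so $W_z(o)=|s|^2$. Following a shortest path from $o$ to an arbitrary vertex $v$, we obtain
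\[
W_z(v)\ge|s|^2\lambda^{-\dist(o,v)} .
\]
On the other hand, the sets $\mathcal P(o,v)$ partition $\mathcal P(o)$. Applying Lemma~\ref{lem:norm} to $g=(z-A)^{-1}\chi_o$ gives
\[
\sum_{v\in V(G)}W_z(v)=\|g\|^2=\frac{\im\langle\chi_o,g\rangle}{t}=\frac{-\im s}{t}\le\frac{|s|}{t}.
\]
The last two displays together give the second inequality.
\end{proof}

\subsection{The proofs of Theorems~\ref{thm:holder}, \ref{thm:ac} and \ref{thm:growth}}

In all estimates on intervals we may assume that $|I|>0$, since a point is a decreasing intersection of such intervals. If $\theta$ is the midpoint of $I$, then Lemma~\ref{lem:stieltjes}(a) gives
\begin{equation}\label{eq:interval}
\nu_{G,o}(I)\le|I|\cdot|s_{G,o}(\theta+it)|\qquad\text{for }t=|I|/2 .
\end{equation}

\begin{reptheorem}{thm:holder}
If $(G,o)$ is an infinite vertex-transitive rooted graph, then every bounded interval $I\subset\mathbb R$ satisfies
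\[
\nu_{G,o}(I)\le\sqrt{|I|}.
\]
\end{reptheorem}
\begin{proof}
Let $r\ge1$ be an integer. Since $G$ is infinite, connected and locally finite, it contains a geodesic of length $2r$. An automorphism moves the midpoint of this geodesic to $o$. So at least two vertices are at distance exactly $r$ from $o$. With the notation of Lemma~\ref{lem:sum},
\[
\frac1{t|s|}\ge1+2\sum_{r\ge1}\lambda^{-r}=\frac{\lambda^{1/2}+\lambda^{-1/2}}{\lambda^{1/2}-\lambda^{-1/2}}\ge2|s| .
\]
Thus $|s_{G,o}(\theta+it)|\le(2t)^{-1/2}$ throughout $H$, and \eqref{eq:interval} completes the proof.
\end{proof}

\begin{reptheorem}{thm:ac}
If $(G,o)$ is a vertex-transitive rooted graph of exponential growth, then
\[
|s_{G,o}(z)|\le\frac{\sqrt{\gr(G)}}{\gr(G)-1}\qquad\text{for all }z\in H.
\]
Consequently, $\nu_{G,o}$ is absolutely continuous, with density at most $\frac1\pi\frac{\sqrt{\gr(G)}}{\gr(G)-1}$.
\end{reptheorem}
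\begin{proof}
Fix $z\in H$. By Lemma~\ref{lem:sum}, we have $|B(r)|\lambda^{-r}\le1/(t|s|)$ for every $r$. Taking $r$-th roots and letting $r\to\infty$ gives $\lambda\ge\gr(G)$. Therefore
\[
\frac1{|s|}=\lambda^{1/2}-\lambda^{-1/2}\ge\gr(G)^{1/2}-\gr(G)^{-1/2}=\frac{\gr(G)-1}{\sqrt{\gr(G)}} .
\]
The statement about the density follows from Lemma~\ref{lem:stieltjes}(b).
\end{proof}

\begin{reptheorem}{thm:growth}
Let $(G,o)$ be a vertex-transitive rooted graph. For every bounded interval $I$ and every real $r>0$,
\[
\nu_{G,o}(I)\le\max\left\{r|I|,\ \frac{6}{|B(r)|}\right\}.
\]
In particular, if $c,d>0$ and $|B(r)|\ge cr^d$ for all $r>0$, then
\[
\nu_{G,o}(I)\le\max\{1,6/c\}\cdot|I|^{d/(d+1)}.
\]
\end{reptheorem}
\begin{proof}
Choose $\theta$ and $t$ as in \eqref{eq:interval}, and let $s=s_{G,o}(\theta+it)$. If $|s|\le r$, then $\nu_{G,o}(I)\le r|I|$. If $|s|>r$, then each vertex of $B(r)$ contributes at least $\exp(-1)>1/3$ to the first sum in Lemma~\ref{lem:sum}. So $t|s|\le3/|B(r)|$, and \eqref{eq:interval} gives $\nu_{G,o}(I)\le2t|s|\le6/|B(r)|$. For the second statement, take $r=|I|^{-1/(d+1)}$.
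\end{proof}

\section{Finite graphs}\label{sec:finite}

Let $G$ be a connected vertex-transitive graph on $n$ vertices. A matching of size $k$ misses $n-2k$ vertices, so $\mu'(G,z)=\sum_u\mu(G-u,z)=n\,\mu(G-o,z)$. By Lemma~\ref{lem:sets},
\[
s_{G,o}(z)=\frac{\mu'(G,z)}{n\,\mu(G,z)} .
\]
In other words, $\nu_{G,o}$ gives mass $1/n$ to each root of $\mu(G,z)$, counted with multiplicity.

\subsection{Separation of the roots}

\begin{reptheorem}{thm:finite}
Let $G$ be a connected vertex-transitive graph on $n<\infty$ vertices. If a bounded interval $I$ contains $k\ge2$ roots of $\mu(G,z)$, counted with multiplicity, then
\[
\frac kn\le\min\left\{\sqrt{3|I|},\ 3\diam(G)\,|I|\right\}.
\]
In particular, any two roots differ by at least $\frac{2}{3n\diam(G)}$.
\end{reptheorem}
\begin{proof}
We may again assume that $|I|>0$. Let $m=k/n=\nu_{G,o}(I)$, and note that $2/m\le n$. Let $\theta$ be the midpoint of $I$, let $t=|I|$, and let $s=s_{G,o}(\theta+it)$. Lemma~\ref{lem:stieltjes}(a) gives $t|s|\ge4m/5$. So by Lemma~\ref{lem:sum},
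\begin{equation}\label{eq:upper}
S:=\sum_{v\in V(G)}\exp\left(-\frac{\dist(o,v)}{|s|}\right)\le\frac5{4m}.
\end{equation}
We claim that both $L=\diam(G)$ and $L=1/m$ satisfy
\begin{equation}\label{eq:lower}
S\ge\frac2m\exp\left(-\frac L{|s|}\right).
\end{equation}
For $L=\diam(G)$, this follows from $n\ge2/m$. For $L=1/m$, list the vertices as $v_0,\dots,v_{n-1}$ in non-decreasing order of their distance from $o$. Connectivity gives $\dist(o,v_j)\le j$. Using Jensen's inequality in the last step, we get
\[
S\ge\sum_{j=0}^{n-1}\exp\left(-\frac j{|s|}\right)\ge\int_0^{2/m}\exp\left(-\frac x{|s|}\right)dx\ge\frac2m\exp\left(-\frac1{m|s|}\right).
\]

Now \eqref{eq:upper} and \eqref{eq:lower} imply $|s|\le L/\log(8/5)$. Hence
\[
m\le\frac54\,t|s|\le\frac{5}{4\log(8/5)}\,L|I|\le3L|I| .
\]
The two choices of $L$ give the two bounds on $m$. For the last statement, let $I$ be the closed interval spanned by the two roots.
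\end{proof}

\subsection{The number of perfect matchings}

We use the uniform integrability argument of Csikv\'ari~\cite{csikvari}, with Theorem~\ref{thm:finite} in place of his estimate for bipartite graphs.

\begin{reptheorem}{thm:entropy}
Let $G_n$ be finite connected vertex-transitive graphs of even order that converge locally to $(G,o)$. Then $\log|x|$ is $\nu_{G,o}$-integrable, and
\[
\lim_{n\to\infty}\frac{\log\perf(G_n)}{|V(G_n)|}=\int\log|x|\,d\nu_{G,o}(x).
\]
\end{reptheorem}
\begin{proof}
Let $\nu_n$ be the matching measure of $G_n$. The polynomial $\mu(G_n,z)$ is even, so an interval $(-y,y)$ contains either none of its roots or at least two of them, counted with multiplicity. By Theorem~\ref{thm:finite},
\begin{equation}\label{eq:zero}
\nu_n((-y,y))\le\sqrt{6y}\qquad\text{for all }y>0 .
\end{equation}
In particular, $0$ is not a root. Since $\perf(G_n)=|\mu(G_n,0)|$ is the product of the absolute values of the roots,
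\[
\frac{\log\perf(G_n)}{|V(G_n)|}=\int\log|x|\,d\nu_n(x).
\]
By Lemma~\ref{lem:local}, the measures $\nu_n$ converge weakly to $\nu_{G,o}$, so \eqref{eq:zero} holds for $\nu_{G,o}$ as well. For $\varepsilon>0$, let $\varphi_\varepsilon(x)=\log\max\{|x|,\varepsilon\}$. If $\nu$ is one of the measures $\nu_n$ or $\nu_{G,o}$, then Tonelli's theorem gives
\[
0\le\int\left(\varphi_\varepsilon(x)-\log|x|\right)d\nu(x)=\int_0^\varepsilon\nu((-y,y))\,\frac{dy}y\le2\sqrt{6\varepsilon}.
\]
This proves integrability. Moreover, $\varphi_\varepsilon$ is continuous on $[-D,D]$, so $\int\varphi_\varepsilon\,d\nu_n\to\int\varphi_\varepsilon\,d\nu_{G,o}$. Letting first $n\to\infty$ and then $\varepsilon\to0$ proves the convergence.
\end{proof}

\section{Further remarks and open questions}\label{sec:open}

We first verify the claims of sharpness made in the Introduction. A tree is its own path tree, so its matching measure is its spectral measure. For the bi-infinite path, this measure has density $1/(\pi\sqrt{4-x^2})$ on $(-2,2)$. Thus, for $0<\varepsilon\le4$,
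\[
\nu_{\mathbb Z,0}([2-\varepsilon,2])=\frac1\pi\arccos\left(1-\frac\varepsilon2\right)\ge\frac{\sqrt\varepsilon}{\pi}.
\]
So Theorem~\ref{thm:holder} is optimal up to a factor of at most $\pi$. The example also shows that the density need not be bounded without an assumption on the growth.

Let $T$ be the $d$-regular tree with $d\ge3$, so that $\gr(T)=d-1$. Its spectral measure is the Kesten--McKay measure~\cite{mckay}, with Stieltjes transform
\[
s_{T,o}(z)=\frac{2(d-1)}{(d-2)z+d\sqrt{z^2-4(d-1)}} .
\]
As $z\to2\sqrt{d-1}$, this tends to $\sqrt{d-1}/(d-2)$, which is exactly the bound of Theorem~\ref{thm:ac}. The density at $0$ is $\sqrt{d-1}/(\pi d)$, so the bound on the density is sharp up to the factor $d/(d-2)$.

The matching polynomial of the cycle $C_n$ has the roots $2\cos\frac{(2j-1)\pi}{2n}$ for $j=1,\dots,n$. The two largest differ by
\[
4\sin\frac\pi n\sin\frac\pi{2n}\le\frac{2\pi^2}{n^2}\le\frac{\pi^2}{n\diam(C_n)},
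\]
which matches Theorem~\ref{thm:finite} up to a constant.

For graphs of subexponential growth, the sums in Lemma~\ref{lem:sum} converge however large $|s|$ is. The lemma then bounds $|s|$ only in terms of $t$, and this does not rule out a singular continuous part. The following question therefore remains. For $\mathbb Z^d$ it is the conjecture from~\cite{ach} mentioned in the Introduction.

\begin{question}
Is the matching measure of every infinite connected vertex-transitive graph of subexponential growth absolutely continuous?
\end{question}

One should not expect a bounded density on $\mathbb Z^2$. The non-rigorous theory of the Yang--Lee edge singularity~\cite{kf,cardy} predicts that the density at distance $\varepsilon$ from the ends of the support is of order $\varepsilon^{-1/6}$. This would limit the H\"older exponent to $5/6$, while Theorem~\ref{thm:growth} gives $2/3$.

\begin{question}
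What is the optimal H\"older exponent for the matching measure of $\mathbb Z^2$? Does the matching measure of $\mathbb Z^d$ have a bounded density for $d\ge3$?
\end{question}

Finally, our method bounds the density but says nothing about its smoothness.

\begin{question}
Under the assumptions of Theorem~\ref{thm:ac}, does $\nu_{G,o}$ have a continuous density?
\end{question}

\end{document}
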